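# Asymptotic stability of hydrostatic balance in $H^s(\mathbb R^2)$, $s>1$, for the Boussinesq equations with horizontal dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Wu, Xu and Zhu proved small-data $H^2$ stability of hydrostatic balance for the 2D Boussinesq equations with horizontal dissipation on $\mathbb T\times\mathbb R$. They left open the stability problem in Sobolev spaces on $\mathbb R^2$, where the best known result requires smallness in $H^{14}\cap W^{3,1}$. We prove asymptotic stability in $H^s(\mathbb R^2)$ for every $s>1$, with no localization or symmetry assumption. Smallness is needed only in $B^1_{2,1}$, and arbitrary data are allowed if the stratification is strong enough. On $\mathbb T\times\mathbb R$ we remove the smallness assumption altogether.

## 1. Introduction

Let $\nu,\kappa,N>0$. Perturbations $U=(u_1,u_2,\theta)$ of a linearly stratified fluid at rest, with total temperature $N^2x_2+N\theta$, satisfy
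$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\partial_1^2u+N\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta+Nu_2=\kappa\partial_1^2\theta,\\
\nabla\cdot u=0,\qquad U(0)=U_0 .
\end{cases}\tag{1.1}
$$
Initial velocities are always divergence-free, and $\|\cdot\|$ is the spatial $L^2$ norm. Global existence for such systems is well understood (see [5] and Lemma 3). The issue is to bound the solution uniformly in time.

### Previous results

Take $N=1$.

* On $\mathbb T\times\mathbb R$, Dong, Wu, Xu and Zhu [6] proved that small $H^2$ data give solutions that stay small in $H^2$, and that the nonzero horizontal modes decay exponentially in $H^1$. They noted that the stability problem in a Sobolev setting on $\mathbb R^2$ is open; see also [14].
* On $\mathbb R^2$, with $\nu=\kappa=1$, Wu, Yan and Zhu [13] proved stability and algebraic decay for data small in $H^k\cap W^{3,1}$, $k\ge14$. Their proof rests on dispersive decay rates, which require localized data.

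For the different system with *vertical* dissipation, Du and Wan [7] proved small-data stability in $H^2(\mathbb R^2)$. As they point out, the two problems are not related by an interchange of coordinates. For the Navier–Stokes equations with viscosity in one direction, Paicu and Zhu [10] proved stability on $\mathbb R^2$ under symmetry and weighted assumptions.

### New results

Write $\|f\|_{\dot B}=\sum_{\lambda\in2^{\mathbb Z}}\lambda\|P_\lambda f\|$ for the $\dot B^1_{2,1}$ norm. For $s>1$ we have $\|f\|_{\dot B}\lesssim\|f\|^{1-1/s}\|f\|_{\dot H^s}^{1/s}$.

**Theorem 1.** *Let $s\ge1$. There is $C=C(s,\nu,\kappa)$ with the following property. Let $N>0$ and $U_0\in H^s(\mathbb R^2)$, put $G=C\exp(C\|U_0\|^4)$, and assume*
$$G\,\|U_0\|_{\dot B}\le\sqrt N. \tag{1.2}$$
*Then the unique global solution of (1.1) belongs to $C([0,\infty);H^s)$ and satisfies*
$$\sup_{t\ge0}\|U(t)\|_{H^s}^2+\int_0^\infty\|\partial_1U\|_{H^s}^2\,dt\le G^2\|U_0\|_{H^s}^2,\qquad \sup_{t\ge0}\|U(t)\|_{\dot B}\le G\|U_0\|_{\dot B}, \tag{1.3}$$
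$$\lim_{t\to\infty}\|U(t)\|_{H^s}=0. \tag{1.4}$$

For $s>1$, condition (1.2) holds in each of these cases:

1. $N=1$ and $\|U_0\|_{H^s}$ is small. With $s=2$, this solves the problem left open in [6].
2. $N=1$, $\|U_0\|_{H^s}$ is arbitrarily large, and $\|U_0\|$ is small in terms of it.
3. $U_0\in H^s$ is arbitrary and $N$ is large.

Compared with the stability statement of [13], the $W^{3,1}$ hypothesis is removed, the regularity drops from $14$ to any $s>1$, and $\nu\ne\kappa$ is allowed. We claim no rate in (1.4). For general $H^s$ data, even the linearized equations have no uniform rate.

The second theorem is more elementary. It removes the smallness hypothesis from [6, Theorem 1.1].

**Theorem 2.** *Let $N=1$. There is an increasing function $\Phi$, depending only on $\nu,\kappa$, such that for every $U_0\in H^2(\mathbb T\times\mathbb R)$,*
$$\sup_{t\ge0}\|U(t)\|_{H^2}^2+\int_0^\infty\|\partial_1U\|_{H^2}^2\,dt\le\Phi(\|U_0\|_{H^1})\,\|U_0\|_{H^2}^2 .$$
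*Moreover, $U(t)$ converges in $H^r$, for every $r<2$, to a steady state $(u_\infty(x_2),0,\theta_\infty(x_2))$.*

### Idea of the proof of Theorem 1

Each cubic term in the energy estimates contains one horizontal derivative, and the dissipation controls that factor in $L^2_{t,x}$. We need the product of the other two factors in $L^2_{t,x}$, which horizontal diffusion alone does not give.

Internal waves with $|\xi_1|\ll|\xi_2|$ travel horizontally with speed about $1/|\xi_2|$. Three nonzero vertical frequencies that sum to zero cannot have the same modulus. So in every interacting triple, one wave has a speed different from both others. An interaction functional turns this difference into the required bilinear estimate.

The functional goes back to Glimm [8], and to Bianchini and Bressan [1] for viscous waves. Its dispersive counterparts are the interaction Morawetz and bilinear virial identities [4, 11]. From Ifrim and Tataru [9] we take the use of translation-invariant bilinear bounds, together with frequency envelopes [12], to treat data that are not localized.

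## 2. Energy estimates and proof of Theorem 2

The function $N^{-1/2}U(t/N,x/\sqrt N)$ solves (1.1) on $\mathbb R^2$ with $N=1$. This scaling preserves the $L^2$ norm and multiplies the $\dot B$ norm by a factor comparable to $N^{-1/2}$. We will prove the $L^2$, $\dot H^s$ and $\dot B$ parts of (1.3) separately, and each is scale invariant. **So we take $N=1$ from now on.** Implicit constants may depend on $s,\nu,\kappa$.

Put $\omega=\partial_1u_2-\partial_2u_1$, $\mathcal E_j=\|U\|_{H^j}$ and $\mathcal D_j=\|\partial_1U\|_{H^j}$. We often use
$$\nabla u_2=\partial_1(u_2,-u_1). \tag{2.1}$$
We also use the anisotropic inequality on $\mathbb R^2$ (see [3])
$$\|fg\|\lesssim\|f\|^{1/2}\|\partial_2f\|^{1/2}\|g\|^{1/2}\|\partial_1g\|^{1/2}. \tag{2.2}$$
On $\mathbb T\times\mathbb R$ it holds with $\|g\|+\|\partial_1g\|$ in place of $\|\partial_1g\|$ [6, Lemma 2.2].

The following lemma is standard, and we include the estimates for completeness.

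**Lemma 3.** *On either domain, let $U_0\in H^m$ with $m\in\{1,2\}$. There is a unique global solution with $U\in L^\infty_{\rm loc}H^m$ and $\partial_1U\in L^2_{\rm loc}H^m$. It satisfies $\partial_tU\in L^2_{\rm loc}L^2$ and*
$$\|U(t)\|^2+2\int_0^t\big(\nu\|\partial_1u\|^2+\kappa\|\partial_1\theta\|^2\big)=\|U_0\|^2. \tag{2.3}$$
*If $U_0^n\in H^1$ and $U_0^n\to U_0$ in $L^2$, then $U^n\to U$ in $L^\infty_{\rm loc}L^2$ and $\partial_1U^n\to\partial_1U$ in $L^2_{\rm loc}L^2$.*

*Proof.* Besides (2.3), we have
$$\tfrac12\tfrac d{dt}\|\omega\|^2+\nu\|\partial_1\omega\|^2=\int\partial_1\theta\,\omega . \tag{2.4}$$
This bounds $\|\omega\|$ in $L^\infty_{\rm loc}$ and $\|\partial_1u\|_{H^1}$ in $L^2_{\rm loc}$.

In the $H^1$ and $H^2$ energy identities for $U$, the linear coupling terms cancel. Also $\int(u\cdot\nabla u)\cdot\Delta u=0$. By (2.1), the remaining terms in the $H^1$ identity have the schematic forms
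$$J_1=\int\partial_1u\,\nabla\theta\,\nabla\theta,\qquad J_2=\int\partial_1\theta\,\partial_2u_1\,\partial_2\theta .$$
Those in the identity for $\|U\|^2+\|\nabla^2U\|^2\approx\mathcal E_2^2$ have the forms
$$J_3=\int\partial_1U\,\nabla^2U\,\nabla^2U,\qquad J_4=\int\partial_1\nabla U\,\nabla U\,\nabla^2U .$$
On $\mathbb R^2$, (2.2) gives
$$|J_1|\lesssim\|\partial_1u\|_{H^1}\mathcal E_1^{3/2}\mathcal D_1^{1/2},\qquad |J_2|\lesssim\|\omega\|\mathcal E_1\mathcal D_1,\qquad |J_3|+|J_4|\lesssim\mathcal D_1\mathcal E_2^{3/2}\mathcal D_2^{1/2}.$$
Young's and Gronwall's inequalities give the $H^1$ bound, and then the $H^2$ bound, on every finite interval. These bounds hold for the Friedrichs approximations, so existence follows by compactness. By (2.1) and (2.2),
$$\|u\cdot\nabla U\|\lesssim\mathcal E_1\mathcal D_1, \tag{2.5}$$
so $\partial_tU\in L^2_{\rm loc}L^2$. This justifies the $L^2$ energy identities.

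If $Y$ is the difference between another solution and $U$, and $y$ is its velocity part, then
$$\Big|\int(y\cdot\nabla U)\cdot Y\Big|\lesssim\mathcal D_1\|Y\|^{3/2}\|\partial_1Y\|^{1/2}+\mathcal E_1\|Y\|\|\partial_1Y\|.$$
Gronwall's inequality gives uniqueness and the convergence statement. On $\mathbb T\times\mathbb R$, replace $\mathcal D_j$ by $\mathcal D_j+\mathcal E_j$ and $\|\partial_1Y\|$ by $\|\partial_1Y\|+\|Y\|$ in these bounds. ∎

**Proof of Theorem 2.** As in [6], write $f=\bar f+\tilde f$, where $\bar f$ is the horizontal mean. Since $\sup_{x_1}|\tilde f|\le\|\partial_1f\|_{L^2_{x_1}}$,
$$\|\tilde f\|\le\|\partial_1f\|,\qquad\|\tilde f\|_{L^\infty}\lesssim\|\partial_1f\|^{1/2}\|\partial_1\partial_2f\|^{1/2},\qquad\|\tilde fg\|\lesssim\|\partial_1f\|\,\|g\|_{H^1}. \tag{2.6}$$
The right side of (2.4) equals $\int\partial_1\theta\,\tilde\omega\le\mathcal D_0\|\partial_1\omega\|$. With (2.3), this gives
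$$\sup_t\|\omega\|^2+\int_0^\infty\|\partial_1u\|_{H^1}^2\,dt\lesssim\|U_0\|_{H^1}^2. \tag{2.7}$$
Now apply $\int(\partial_1f)gh=-\int\tilde f\,(h\,\partial_1g+g\,\partial_1h)$ and (2.6) to each $J_i$:
$$|J_1|+|J_2|\lesssim\|\partial_1u\|_{H^1}\mathcal E_1\mathcal D_1+\|\omega\|\mathcal D_0^{1/2}\mathcal D_1^{3/2},\qquad|J_3|+|J_4|\lesssim\mathcal D_1\mathcal E_2\mathcal D_2 .$$
Taking $\mathcal E_2^2=\|U\|^2+\|\nabla^2U\|^2$, we obtain, for some $c>0$,
$$\tfrac d{dt}\mathcal E_1^2+c\mathcal D_1^2\lesssim\big(\|\partial_1u\|_{H^1}^2+\|\omega\|^2\mathcal D_0^2\big)\mathcal E_1^2,\qquad\tfrac d{dt}\mathcal E_2^2+c\mathcal D_2^2\lesssim\mathcal D_1^2\mathcal E_2^2 .$$
The first coefficient is integrable on $[0,\infty)$ by (2.3) and (2.7). Hence $\int_0^\infty\mathcal D_1^2$ is bounded in terms of $\|U_0\|_{H^1}$, and the second inequality gives the stated bound.

We have $\bar u_2=0$, and $\partial_t\bar f=-\partial_2\overline{\tilde u_2\tilde f}$ for $f=u_1,\theta$. Thus $\|\partial_t\bar U\|\lesssim\mathcal D_1^2$ is integrable, and $\bar U$ converges in $L^2$. Then $\|\tilde U\|^2=\|U\|^2-\|\bar U\|^2$ converges. It is integrable in time, so its limit is zero. Interpolation completes the proof. ∎

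## 3. Setting on $\mathbb R^2$

### 3.1. Norms

The letters $\lambda,\mu,\ell$ denote elements of $2^{\mathbb Z}$. Fix a smooth radial $\varphi$ with $0\le\varphi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{\le\lambda}=\varphi(D/\lambda)$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. We write
$$f_\lambda=P_\lambda f,\qquad f_{\le\ell}=P_{\le\ell}f,\qquad f_{>\ell}=f-f_{\le\ell},\qquad f_{\sim\mu}=\sum_{\mu/4\le\lambda\le4\mu}f_\lambda .$$
See [2] for the basic facts about these projections.

In Sections 3–5, $I=[t_0,t_1]$ is a compact interval, $L^pL^q=L^p(I;L^q(\mathbb R^2))$, and $\iint$ denotes integration over $I\times\mathbb R^2$. Constants do not depend on $I$. Define
$$\|f\|_X=\|f\|_{L^\infty L^2}+\|\partial_1f\|_{L^2L^2},\qquad[f]=\|f\|_X^{1/2}\|\partial_1f\|_{L^2L^2}^{1/2}.$$
Thus $\|\partial_1f\|_{L^2L^2}\le[f]\le\|f\|_X$. For a solution $U$ given by Lemma 3, put
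$$E_\lambda=\|U_\lambda\|_X,\qquad\varepsilon=\sum_\lambda\lambda E_\lambda,\qquad\delta=[U],\qquad c_\lambda=\sum_\mu\min\{1,(\mu/\lambda)^{s+1}\}E_\mu .$$
**In Sections 3–5 we assume $\varepsilon<\infty$, but no smallness.** Directly from the definition,
$$\sum_{\mu\ge\lambda}E_\mu\le c_\lambda,\qquad c_{2\lambda}\le c_\lambda\le2^{s+1}c_{2\lambda},\qquad\sum_\lambda\lambda c_\lambda\le3\varepsilon. \tag{3.1}$$

### 3.2. Bilinear and trilinear quantities

A *weight* is a function $A(t,x_1)$, independent of $x_2$, with
$$\|A\|_{\mathcal A}=\|A\|_{L^\infty}+\|\partial_1A\|_{L^2_tL^\infty_{x_1}}<\infty .$$
By the product rule,
$$\|\partial_1(Af)\|_{L^2L^2}\le\|A\|_{\mathcal A}\|f\|_X. \tag{3.2}$$
A *copy* of $f$ is a time-independent spatial translate of a component of $f$. Define
$$\mathcal B(f_1,f_2)=\sup\|g_1g_2\|_{L^2L^2},\qquad\mathcal T(f_1,f_2,f_3)=\sup\Big|\iint A\,(\partial_1g_i)\,g_j\,g_l\Big|.$$
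The suprema are over all copies $g_n$ of $f_n$, all permutations $(i,j,l)$ of $(1,2,3)$, and all $\|A\|_{\mathcal A}\le1$. Since $\varepsilon<\infty$, all arguments used below are bounded functions in $X$, so the integrals converge absolutely. Both quantities are symmetric, and subadditive in each argument.

Write $g\prec f$ if $g$ is the spatial convolution of $f$ with a matrix-valued measure of total variation $O(1)$. By Minkowski's inequality, replacing an argument $f$ by $g\prec f$ increases $\mathcal B$, $\mathcal T$ and $\|\cdot\|_X$ by at most a constant factor. For example, with $\psi_\lambda=\Delta^{-1}\omega_\lambda$,
$$\lambda^{-1}\partial_2U_\lambda\prec U_\lambda,\qquad u_{2,\lambda}=\partial_1\psi_\lambda,\qquad\lambda\psi_\lambda\prec U_\lambda. \tag{3.3}$$
Call $f$ *dissipative* if $\|\partial_2f(t)\|\lesssim\|\partial_1f(t)\|$ for all $t$.

**Lemma 4.** *(a) We have*
$$\mathcal T(f_1,f_2,f_3)\le\mathcal B(f_1,f_2)\|f_3\|_X+\mathcal B(f_1,f_3)\|\partial_1f_2\|_{L^2L^2}.$$
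*For the integrals with $A=1$, one can replace $\|f_3\|_X$ by $\|\partial_1f_3\|_{L^2L^2}$.*

*(b) If $f_1$ is dissipative, then $\mathcal B(f_1,f_2)\lesssim[f_1][f_2]$, and $\mathcal T(f_1,f_2,f_3)\lesssim[f_i]\,\|f_j\|_X\|f_l\|_X$ for every permutation $(i,j,l)$.*

*Proof.* (a) If the derivative falls on $g_2$ or $g_3$, use Cauchy–Schwarz. Otherwise write
$$\iint A(\partial_1g_1)g_2g_3=-\iint g_1g_2\,\partial_1(Ag_3)-\iint Ag_1g_3\,\partial_1g_2$$
and use (3.2).

(b) Squaring (2.2) and integrating in time gives the bound on $\mathcal B$. Then (a) gives $\mathcal T\lesssim[f_1][f_2]\|f_3\|_X$. The same holds with $f_2$ and $f_3$ interchanged. ∎

### 3.3. Wave components

Let $\eta\in(0,\frac1{10}]$ be an absolute constant, fixed after Lemma 5. Let $\gamma$ be smooth and even, with $0\le\gamma\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Put
$$\Gamma=\gamma\big(D_1/(\eta D_2)\big),\qquad W=\Gamma U,\qquad V=U-W .$$
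Then $V$ and its Littlewood–Paley projections are dissipative.

Choose a smooth real $\beta$ supported in $[(1+\eta)^{-1},1+\eta]$ with $\sum_{k\in(1+\eta)^{\mathbb Z}}\beta(r/k)=1$ for $r>0$. Let $\Lambda=|D|$. For an index $a=(\lambda,k,\sigma)$ with $\sigma=\pm1$, define the real function
$$Z_a=M_aU:=\beta(|D_2|/k)\,\Gamma P_\lambda\big(\Lambda^{-1}(\partial_1u_2-\partial_2u_1)+\sigma\theta\big).$$
It vanishes unless $\lambda/4\le k\le4\lambda$. We keep only these indices, so there are $O(1)$ of them for each $\lambda$. We write $\lambda_a,k_a,\sigma_a$ for the entries of $a$, and $c_a=c_{\lambda_a}$.

Clearly $Z_a\prec U_{\lambda_a}$. Conversely, since $u=(\partial_2,-\partial_1)\Lambda^{-2}\omega$,
$$W_\lambda=\sum_{a:\ \lambda_a=\lambda}W^{a}\quad\text{with }W^a\prec Z_a. \tag{3.4}$$
Let $R=\partial_1\Lambda^{-1}$ and $\mathsf D=\operatorname{diag}(\nu,\nu,\kappa)$. Since $u_2=-R\Lambda^{-1}\omega$, system (1.1) gives
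$$\partial_tZ_a=\sigma RZ_a+\partial_1^2M_a\mathsf DU-M_a(u\cdot\nabla U). \tag{3.5}$$

The next lemma says that the linear flow transports the density
$$e_a(t,x_1)=\int_{\mathbb R}Z_a^2\,dx_2$$
with velocity close to $-\sigma/k$.

**Lemma 5.** *There is a constant $C_0\ge1$, independent of $\eta$ and $a$, such that*
$$2\int_{\mathbb R}Z_a\,RZ_a\,dx_2=k^{-1}\partial_1(e_a+r_a),\qquad|r_a|\le\rho_a*e_a,$$
*where $\rho_a$ is a time-independent positive measure on $\mathbb R$ of mass at most $C_0\eta$.*

*Proof.* For a symbol $q(\xi_1,\xi_1',\xi_2)$, put
$$\langle q\rangle(x_1)=(2\pi)^{-3}\int_{\mathbb R^3}e^{i(\xi_1-\xi_1')x_1}\,q\;\widehat Z_a(\xi_1,\xi_2)\overline{\widehat Z_a(\xi_1',\xi_2)}\,d\xi_1d\xi_1'd\xi_2 .$$
By Plancherel in $x_2$, $e_a=\langle1\rangle$. With $\phi(\xi)=\xi_1/|\xi|$,
$$2\int Z_aRZ_a\,dx_2=\big\langle i\phi(\xi_1,\xi_2)-i\phi(\xi_1',\xi_2)\big\rangle=\partial_1\langle q_0\rangle,$$
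where
$$q_0=\int_0^1(\partial_{\xi_1}\phi)\big(\vartheta\xi_1+(1-\vartheta)\xi_1',\xi_2\big)\,d\vartheta .$$
So the identity holds with $r_a=\langle kq_0-1\rangle$.

On the support of the integrand,
$$\zeta=(\eta k)^{-1}(\xi_1,\xi_1',|\xi_2|-k)\in[-2,2]^3 .$$
Since $\partial_{\xi_1}\phi=\xi_2^2/|\xi|^3$, we have $kq_0-1=\Psi(\eta\zeta)$. Here $\Psi$ is a fixed smooth function on $[-\frac12,\frac12]^3$ with $\Psi(0)=0$.

Fix $\chi\in C_c^\infty((-3,3)^3)$ equal to $1$ on $[-2,2]^3$. The function $\chi(\zeta)\Psi(\eta\zeta)$ is $O(\eta)$ in $C^4$, so its Fourier transform is $O(\eta)$ in $L^1$, with absolute constants. Hence, on the support of the integrand,
$$kq_0-1=\int e^{-ih\xi_1+ih'\xi_1'+iy|\xi_2|}\,d\varrho(h,h',y),\qquad|\varrho|(\mathbb R^3)\le C_0\eta .$$
Each exponential contributes
$$\int\big(e^{iy|D_2|}Z_a\big)(x_1-h,x_2)\,Z_a(x_1-h',x_2)\,dx_2,$$
whose modulus is at most $\frac12e_a(x_1-h)+\frac12e_a(x_1-h')$. Integrating against $|\varrho|$ proves the lemma. ∎

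**We now fix $\eta=1/(20C_0)$.**

Call $a,b$ *separated* if $\max(k_a,k_b)\ge\frac54\min(k_a,k_b)$. Put
$$\mathcal I_{ab}=\sup_{h\in\mathbb R}\int_I\int_{\mathbb R}e_a(t,x_1-h)\,e_b(t,x_1)\,dx_1dt .$$
Let $K\ge0$ be the least constant such that
$$\mathcal I_{ab}\le K^2\min(k_a,k_b)\,c_a^2c_b^2\quad\text{for all separated }a,b. \tag{3.6}$$
Bernstein's inequality in $x_1$ gives $e_a\lesssim k_ac_a^2$. Since $\int e_b\,dx_1\lesssim c_b^2$, we have $K^2\lesssim|I|$, so $K$ is finite.

Bernstein's inequality in $x_2$ gives $Z_a^2\lesssim k_ae_a$. Applying it to the factor with the smaller $k$, we obtain
$$\mathcal B(Z_a,Z_b)\lesssim K\min(k_a,k_b)\,c_ac_b\quad\text{for separated }a,b. \tag{3.7}$$
We first bound the nonlinearity in terms of $K$, and then bound $K$ independently of $|I|$.

## 4. The nonlinear term

**Lemma 6.** *(a) If $\ell\le\mu/32$, then $\mathcal B(U_{\le\ell},U_\mu)\lesssim(\delta+K\varepsilon)c_\mu$.*

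*(b) If $\lambda_1\le\lambda_2\le\lambda_3$, then*
$$\mathcal T(W_{\lambda_1},W_{\lambda_2},W_{\lambda_3})\lesssim K\lambda_1c_{\lambda_1}c_{\lambda_2}c_{\lambda_3},$$
*and the left side vanishes unless $\lambda_3\lesssim\lambda_2$.*

*Proof.* (a) Split both factors as $V+W$. By Lemma 4(b), the terms containing a $V$ are $O(\delta E_\mu)$. If $\lambda_a\le\ell$ and $\lambda_b=\mu$, then $k_a\le\mu/8$ and $k_b\ge\mu/4$, so $a,b$ are separated. By (3.4), (3.7) and (3.1),
$$\mathcal B(W_{\le\ell},W_\mu)\lesssim K\sum_{\lambda\le\ell}\lambda c_\lambda c_\mu\lesssim K\varepsilon c_\mu .$$

(b) By (3.4) it suffices to consider $\mathcal T(Z_{a_1},Z_{a_2},Z_{a_3})$. Write $k_i=k_{a_i}$ and relabel so that $k_1\le k_2\le k_3$. Then $k_i\approx\lambda_i$.

Weights do not depend on $x_2$. So $\mathcal T$ vanishes unless three vertical frequencies, one from each Fourier support, sum to zero. The largest of their moduli is then the sum of the other two. Consequently
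$$k_3\le2(1+\eta)^2k_2,\qquad k_3\ge2(1+\eta)^{-2}k_1\ge\tfrac{25}{16}k_1 .$$
The first inequality proves the vanishing statement.

If $k_2\ge\frac54k_1$, then $a_1$ is separated from both $a_2$ and $a_3$. If $k_2<\frac54k_1$, then $k_3\ge\frac54k_2$, so $a_3$ is separated from both $a_1$ and $a_2$. In both cases, the smaller $k$ in each of the two separated pairs is at most $\frac54k_1$. Apply Lemma 4(a) with the distinguished factor in the first position, and then (3.7). ∎

**Lemma 7.** *Let $M=P_\mu$, or $M=M_a$ with $\lambda_a=\mu$. For every weight $A$,*
$$\Big|\iint A\;MU\cdot M(u\cdot\nabla U)\Big|\lesssim\|A\|_{\mathcal A}\,(\delta+K\varepsilon)\,c_\mu^2 .$$

*Proof.* Normalize $\|A\|_{\mathcal A}=1$. We have $MU\prec U_\mu$, and the kernel $\mathcal K$ of $M$ satisfies
$$\int(1+\mu|z|)|\mathcal K(z)|\,dz\lesssim1 .$$
In particular, $M$ applied to a product is an integral of products of copies. Put $\ell=2^{-10}\mu$. By Fourier supports,
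$$M(u\cdot\nabla U)=M(u_{\le\ell}\cdot\nabla U_{\sim\mu})+M(u_{\sim\mu}\cdot\nabla U_{\le\ell})+\sum_{\substack{\lambda,\lambda'>\ell\\ \lambda\approx\lambda'}}M(u_\lambda\cdot\nabla U_{\lambda'}). \tag{4.1}$$
We claim that the integral in the lemma is at most a constant times
$$\mathcal T(U_{\le\ell},U_{\sim\mu},U_\mu)+\sum_{\substack{\lambda,\lambda'>\ell\\ \lambda\approx\lambda'}}\mathcal T(U_\mu,U_\lambda,U_{\lambda'}). \tag{4.2}$$

For the horizontal part $u_1\partial_1$ of each term in (4.1), this is immediate. For the vertical parts of the second and third terms, it follows from (3.3), from $\mu^{-1}\partial_2U_{\le\ell}\prec U_{\le\ell}$, and from
$$u_{2,\sim\mu}\partial_2U_{\le\ell}=\partial_1(\mu\psi_{\sim\mu})\,\mu^{-1}\partial_2U_{\le\ell},\qquad u_{2,\lambda}\partial_2U_{\lambda'}=\partial_1(\lambda\psi_\lambda)\,\lambda^{-1}\partial_2U_{\lambda'} .$$

For the vertical part of the first term, put $v=u_{2,\le\ell}$ and write
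$$M(v\,\partial_2U_{\sim\mu})=v\,\partial_2MU+[M,v]\partial_2U_{\sim\mu}.$$
Since $\partial_2A=0$,
$$\iint A\,MU\cdot v\,\partial_2MU=\frac12\iint A\,(\partial_1u_{1,\le\ell})\,|MU|^2. \tag{4.3}$$
For the commutator we use
$$[M,v]f(x)=-\int_0^1\!\!\int\mathcal K(z)\,\big(z\cdot\nabla v\big)(x-\vartheta z)\,f(x-z)\,dz\,d\vartheta. \tag{4.4}$$
By (2.1), the components of $\nabla v$ are, up to sign, horizontal derivatives of components of $U_{\le\ell}$. The factor $z$ gains $\mu^{-1}$, and $\mu^{-1}\partial_2U_{\sim\mu}\prec U_{\sim\mu}$. So both contributions are controlled by the first term of (4.2). This proves the claim.

By Lemmas 4(a) and 6(a), the first term of (4.2) is $O((\delta+K\varepsilon)c_\mu^2)$. In the sum, split each factor as $V+W$. Since $[V_{\lambda'}],[W_{\lambda'}]\le\delta$, Lemmas 4(b) and 6(b) give
$$\mathcal T(U_\mu,U_\lambda,U_{\lambda'})\lesssim\delta E_\mu E_\lambda+K\lambda c_\mu c_\lambda^2 .$$
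By (3.1), $\sum_{\lambda>\ell}E_\lambda\lesssim c_\mu$ and $\sum_{\lambda>\ell}\lambda c_\lambda^2\le3\varepsilon c_\ell\lesssim\varepsilon c_\mu$. The lemma follows. ∎

## 5. The interaction estimate

**Proposition 8.** $K\lesssim1+\delta+\varepsilon$.

*Proof.* By (3.5) and Lemma 5,
$$\partial_te_a=\partial_1F_a+S_a,\qquad F_a=\frac{\sigma_a}{k_a}(e_a+r_a),$$
where
$$S_a=2\int_{\mathbb R}Z_a\big(\partial_1^2M_a\mathsf DU-M_a(u\cdot\nabla U)\big)\,dx_2 .$$
Here $e_a\in W^{1,1}(I;L^1)$, and $F_a,\partial_1F_a,S_a\in L^1(I\times\mathbb R)$.

Test $S_a$ against a weight. For the first term, integrate by parts once in $x_1$ and use (3.2). For the second, use Lemma 7. This gives
$$\Big|\int_I\int_{\mathbb R}A\,S_a\,dx_1dt\Big|\lesssim\|A\|_{\mathcal A}(1+\delta+K\varepsilon)\,c_a^2. \tag{5.1}$$

Let $a,b$ be separated, with $k_a<k_b$. Fix $h\in\mathbb R$, and let a superscript $h$ denote translation by $h$ in $x_1$. Define
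$$Q(t)=\int_{x_1<x_1'}e_a^h(t,x_1)\,e_b(t,x_1')\,dx_1dx_1' ,$$
$$A_a(t,x_1)=\int_{-\infty}^{x_1}e_a^h,\qquad A_b(t,x_1)=\int_{x_1}^\infty e_b .$$
Then $0\le Q\lesssim c_a^2c_b^2$. Since $\sup_{x_1}e_b\le2\|Z_b\|\|\partial_1Z_b\|$, we have $\|A_b\|_{\mathcal A}\lesssim c_b^2$. Likewise $\|A_a\|_{\mathcal A}\lesssim c_a^2$. Differentiating,
$$Q'=\int_{\mathbb R}\big(F_a^he_b-e_a^hF_b\big)\,dx_1+\int_{\mathbb R}\big(A_bS_a^h+A_aS_b\big)\,dx_1 .$$
Integrating over $I$ and using (5.1), we obtain
$$\Big|\int_I\int_{\mathbb R}\big(F_a^he_b-e_a^hF_b\big)\Big|\lesssim(1+\delta+K\varepsilon)\,c_a^2c_b^2. \tag{5.2}$$

Separation gives
$$\Big|\frac{\sigma_a}{k_a}-\frac{\sigma_b}{k_b}\Big|\ge\frac1{k_a}-\frac1{k_b}\ge\frac1{5k_a}.$$
By Lemma 5, the terms of (5.2) containing $r_a$ or $r_b$ total at most
$$\frac{2C_0\eta}{k_a}\,\mathcal I_{ab}=\frac{\mathcal I_{ab}}{10k_a}.$$
Therefore
$$\frac1{5k_a}\int_I\int_{\mathbb R}e_a^he_b\le\frac{\mathcal I_{ab}}{10k_a}+C(1+\delta+K\varepsilon)c_a^2c_b^2 .$$
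Take the supremum over $h$ and absorb the finite quantity $\mathcal I_{ab}$. By the definition (3.6) of $K$, we get $K^2\lesssim1+\delta+K\varepsilon$. Since $K$ is finite, the proposition follows. ∎

## 6. Proof of the uniform bounds (1.3)

The dyadic energy identity is
$$\tfrac12\tfrac d{dt}\|U_\mu\|^2+\nu\|\partial_1u_\mu\|^2+\kappa\|\partial_1\theta_\mu\|^2=-\int U_\mu\cdot P_\mu(u\cdot\nabla U).$$
Apply Lemma 7 with $A=\mathbf 1_{[t_0,t]}$, and Proposition 8. We find $C_1\ge1$ such that
$$E_\mu\le C_1\|U_\mu(t_0)\|+C_1(\delta+\varepsilon)^{1/2}c_\mu\qquad\text{whenever }\delta,\varepsilon\le1. \tag{6.1}$$
Fix $\delta_0\in(0,1]$ with $3C_1(2\delta_0)^{1/2}\le\frac12$.

**One interval.** Assume first that $U_0\in H^2$. By Lemma 3, $E_\lambda\le C_{I,U}\min(1,\lambda^{-2})$. So $\varepsilon$ is finite and continuous in $t_1$, and it equals $\|U(t_0)\|_{\dot B}$ when $t_1=t_0$.

For $L\ge1$ let $w_\lambda=\lambda\min(\lambda,L)^{s-1}$. Then $(w_\lambda E_\lambda)\in\ell^2$, and
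$$w_\lambda c_\lambda\le\sum_\mu\min(\lambda/\mu,\mu/\lambda)\,w_\mu E_\mu .$$
Hence $\|w_\lambda c_\lambda\|_{\ell^2}\le3\|w_\lambda E_\lambda\|_{\ell^2}$. If $\delta,\varepsilon\le\delta_0$, we can sum (6.1) and absorb the last term, which gives
$$\varepsilon\le2C_1\|U(t_0)\|_{\dot B},\qquad\|w_\lambda E_\lambda\|_{\ell^2}\le2C_1\big\|w_\lambda\|U_\lambda(t_0)\|\big\|_{\ell^2}. \tag{6.2}$$
By continuity in $t_1$, (6.2) holds as soon as $\delta\le\delta_0$ and $2C_1\|U(t_0)\|_{\dot B}\le\delta_0/2$, since then $\varepsilon$ cannot reach $\delta_0$.

**Iteration.** By (2.3),
$$\delta^4\lesssim\|U_0\|^2\int_I\|\partial_1U\|^2dt,\qquad\int_0^\infty\|\partial_1U\|^2dt\lesssim\|U_0\|^2 .$$
So every $[0,T]$ splits into at most $J=\lfloor1+C\|U_0\|^4\rfloor$ intervals on which $\delta\le\delta_0$. If the constant in Theorem 1 is large enough, (1.2) implies $(2C_1)^J\|U_0\|_{\dot B}\le\delta_0/2$. We can then apply (6.2) on these intervals successively.

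Let $T\to\infty$ and $L\to\infty$. Writing $E_\lambda^\infty$ for the $X$ norm of $U_\lambda$ on $[0,\infty)$, we get
$$\sum_\lambda\lambda E_\lambda^\infty\le2(2C_1)^J\|U_0\|_{\dot B},\qquad\Big(\sum_\lambda\lambda^{2s}(E_\lambda^\infty)^2\Big)^{1/2}\lesssim(2C_1)^J\|U_0\|_{\dot H^s}. \tag{6.3}$$

**General data.** Apply (6.3) to the data $P_{\le2^n}U_0$, whose norms do not exceed those of $U_0$. Lemma 3 and Fatou's lemma give (6.3) for $U$. Together with (2.3), this proves (1.3). Since $U\in C([0,\infty);L^2)$, (6.3) also gives $U\in C([0,\infty);H^s)$. ∎

## 7. Proof of the decay (1.4)

Constants may now depend on the solution. We work on intervals $I=[T,t]$, and $o(1)$ denotes a quantity tending to zero as $T\to\infty$, uniformly in $t\ge T$.

By (2.3), $\delta=o(1)$. By (6.3) and Proposition 8, $\varepsilon$ and $K$ are bounded uniformly in $I$. Since $E_\mu\lesssim1$, (3.1) and the definition of $c_\lambda$ give
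$$c_\lambda\lesssim\log(2/\lambda)\quad(\lambda\le1),\qquad c_\lambda\lesssim\lambda^{-1}\quad(\lambda\ge1). \tag{7.1}$$

**Step 1: cubic terms have small tails.** Let
$$\tau(T)=\sup\Big|\int_T^t\!\!\int(\partial_1g_1)\,g_2\,g_3\Big|,$$
where the supremum is over $t\ge T$ and copies $g_i$ of $U$. We claim that $\tau(T)\to0$.

Split each factor as $V+W$. By Lemma 4(b), the terms containing a $V$ are $O(\delta)$. Expand the remaining term dyadically. By Lemma 6(b) and (7.1), the pieces are dominated by a summable sequence independent of $I$. Each fixed piece is $o(1)$, by the proof of Lemma 6(b) and the last sentence of Lemma 4(a). Dominated convergence proves the claim.

**Step 2: a localized energy inequality.** Let $M$ be a real, even, scalar Fourier multiplier, with symbol supported in $|\xi|\le2\mu$ and kernel of $L^1$ norm $O(1)$. Put $\ell=2^{-10}\mu$. We have
$$u\cdot\nabla U=u_{2,\le\ell}\,\partial_2U+u_1\partial_1U+(\partial_1u_{1,>\ell})U+\partial_2\big((\partial_1\psi_{>\ell})U\big).$$
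Also $\mu\psi_{>\ell}\prec U$ and $\mu^{-1}\partial_2M^2U\prec U$. Testing (1.1) against $M^2U$ therefore gives
$$\|MU(t)\|^2\le\|MU(T)\|^2+C\tau(T)+2|\Pi|,\qquad\Pi=\iint u_{2,\le\ell}\,\partial_2U\cdot M^2U, \tag{7.2}$$
with $C$ independent of $\mu$.

**Step 3: low frequencies.** Take $M=P_{\le\mu}$. In $\Pi$ we may replace $\partial_2U$ by $\partial_2U_{\le4\mu}$. Formulas (4.3) and (4.4) then give $|\Pi|\lesssim\tau(T)$, uniformly in $\mu$. In (7.2), let $t\to\infty$, then $\mu\to0$, then $T\to\infty$. This gives
$$\lim_{\mu\to0}\ \limsup_{t\to\infty}\|U_{\le\mu}(t)\|=0. \tag{7.3}$$

**Step 4: a fixed frequency.** Fix $\mu$, and allow constants to depend on it. We show that $\|U_\mu(t)\|\to0$.

After the Leray projection, the linear coupling terms in (1.1) are $(-\partial_2,\partial_1)\Delta^{-1}\partial_1\theta$ and $-\partial_1\Delta^{-1}\omega$. So (2.5) and (1.3) give
$$\|\partial_tU_{\sim\mu}\|\lesssim\mathcal D_0+\mathcal E_1\mathcal D_1\in L^2(0,\infty).$$
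Thus $\partial_1U_{\sim\mu}\in H^1((0,\infty);L^2)$, and so $\|\partial_1U_{\sim\mu}(t)\|\to0$. Since $\|U_{\sim\mu}\|_{L^\infty}^2\lesssim\|U_{\sim\mu}\|\|\partial_1U_{\sim\mu}\|$, we conclude that on $[T,t]$
$$\|\partial_tU_{\sim\mu}\|_{L^2L^2}+\|U_{\sim\mu}\|_{L^\infty L^\infty}+\|U_{\sim\mu}\|_{L^4L^\infty}=o(1). \tag{7.4}$$
Moreover, by Lemma 6(a), and by (2.1) and (2.2),
$$\mathcal B(U_{\le4\ell},U_{\sim\mu})\lesssim1,\qquad\mathcal B(u_{2,\le\ell},U_{\sim\mu})\lesssim\delta^2=o(1). \tag{7.5}$$

For $\alpha>0$, take $M=\varphi(D_1/\alpha,0)P_\mu$ in (7.2). Then $\Pi=\iint u_{2,\le\ell}\;g\cdot h$, where $g=\partial_2U_{\sim\mu}$ and $h=M^2U$. We have $g,h\prec U_{\sim\mu}$, uniformly in $\alpha$.

We use the temperature equation to integrate by parts in time; a related use of the coupling appears in [7]. The equation gives
$$u_{2,\le\ell}=-\partial_t\theta_{\le\ell}+\kappa\partial_1^2\theta_{\le\ell}-P_{\le\ell}\big(u_1\partial_1\theta+u_{2,>\ell}\partial_2\theta\big)-P_{\le\ell}\big(u_{2,\le\ell}\,\partial_2\theta_{\le4\ell}\big).$$
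Each of the four terms contributes $o(1)$ to $\Pi$, uniformly in $\alpha$:

1. For the first term, integrate by parts in time. The boundary terms are at most $\|\theta\|\|g\|_{L^\infty}\|h\|=o(1)$. The rest is $O\big(\mathcal B(U_{\le4\ell},U_{\sim\mu})\|\partial_tU_{\sim\mu}\|_{L^2L^2}\big)=o(1)$.
2. The second term contributes $O(\tau(T))$, because $\partial_1\theta_{\le\ell}\prec U$.
3. The third term is bounded in $L^2L^1$, because $\|u_{2,>\ell}\|\lesssim\|\partial_1u\|$ by (2.1). By (7.4), $\|g\cdot h\|_{L^2L^\infty}=o(1)$.
4. The fourth term contributes $O\big(\mathcal B(u_{2,\le\ell},U_{\sim\mu})\,\mathcal B(U_{\le4\ell},U_{\sim\mu})\big)$, which is $o(1)$ by (7.5).

For fixed $\alpha$, we have $\|U_\mu(t)-MU(t)\|\le\alpha^{-1}\|\partial_1U_\mu(t)\|\to0$. Hence (7.2) gives
$$\limsup_{t\to\infty}\|U_\mu(t)\|^2\le\|\varphi(D_1/\alpha,0)U_\mu(T)\|^2+o(1),$$
uniformly in $\alpha$. Let $\alpha\to0$ and then $T\to\infty$. This proves $\|U_\mu(t)\|\to0$.

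**Conclusion.** By Step 4, (6.3) and dominated convergence, $\|U(t)\|_{\dot H^s}\to0$, and $\|U_{>\mu}(t)\|\to0$ for each $\mu$. With (7.3), this proves (1.4) and completes the proof of Theorem 1. ∎

## References

[1] S. Bianchini, A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, *Ann. of Math.* 161 (2005).

[2] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[3] C. Cao, J. Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, *Adv. Math.* 226 (2011).

[4] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

[5] R. Danchin, M. Paicu, Global existence results for the anisotropic Boussinesq system in dimension two, *Math. Models Methods Appl. Sci.* 21 (2011); arXiv:0809.4984.

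[6] B. Dong, J. Wu, X. Xu, N. Zhu, Stability and exponential decay for the 2D anisotropic Boussinesq equations with horizontal dissipation, *Calc. Var. Partial Differential Equations* 60 (2021), 116; arXiv:2009.13445.

[7] L. Du, M. Wan, Global stability of the 2D Boussinesq system with vertical viscosity and vertical thermal diffusion, arXiv:2612.15214.

[8] J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, *Comm. Pure Appl. Math.* 18 (1965).

[9] M. Ifrim, D. Tataru, Global solutions for 1D cubic defocusing dispersive equations: Part I, *Forum Math. Pi* 11 (2023).

[10] M. Paicu, N. Zhu, Stability for the Navier–Stokes and incompressible porous media equations with only vertical dissipation on $\mathbb R^2$, arXiv:2611.23937.

[11] F. Planchon, L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[12] T. Tao, Global regularity of wave maps II. Small energy in two dimensions, *Comm. Math. Phys.* 224 (2001).

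[13] J. Wu, M. Yan, N. Zhu, Stability for the Boussinesq equations with horizontal dissipation near the hydrostatic balance on $\mathbb R^2$, arXiv:2607.19071.

[14] *A new stability result for the 2D Boussinesq equations with horizontal dissipation*, preprint, arXiv:2308.07524.
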